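\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Contact structures on $M\times S^2$ without open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowden, Crowley and Stipsicz that
$M\times S^2$ is contact for every closed contact manifold $M$. We write down a
contact form on the product of $M$ with a surface of large genus, and a cobordism
from this product to $M\times S^2$ defined by one equation. Eliashberg's theorem on
contact surgery then applies directly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A basic problem in contact topology is to build new closed contact manifolds from
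old ones. A (cooriented) contact structure on a manifold $M$ of dimension $2q+1$ is
the kernel $\xi$ of a $1$-form $\alpha$ for which
\[
\alpha\wedge(d\alpha)^q
\]
is a volume form. A complex structure on $\xi$ compatible with $d\alpha$ makes $\xi$
an \emph{almost contact structure}, that is, a cooriented hyperplane field with a
complex structure. The product of $M$ with an oriented surface is again almost
contact, and one may ask whether it is contact.

For surfaces of positive genus this was settled by Bourgeois \cite{Bourgeois}, using
the existence theorem of Giroux and Mohsen for supporting open books \cite{Giroux}.
Bowden, Crowley and Stipsicz \cite{BCS} settled the case of the sphere. They start
from Bourgeois' structure on $M\times T^2$, obtain a suitable cobordism to
$M\times S^2$ from Kreck's surgery theory \cite{Kreck} and Wall's theorem on
geometrical connectivity \cite{Wall}, and apply Eliashberg's theorem on contact
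surgery \cite{Eliashberg}. An approach through open books and the heat flow for
confoliations was proposed by Hajduk and Walczak \cite{HW}. Existence is now also a
special case of the $h$-principle of Borman, Eliashberg and Murphy \cite{BEM}.

In this note we give a simpler proof of the main theorem of \cite{BCS}.

\begin{Theorem}\label{thm:main}
If $(M,\xi)$ is a closed contact manifold, then there is a contact structure on
$M\times S^2$.
\end{Theorem}

\noindent The same construction gives its relative form.

\begin{Theorem}\label{thm:rel}
Given $p\in S^2$, the contact structure in Theorem~\ref{thm:main} can be chosen so
that $x\mapsto(x,p)$ is a contact embedding of $(M,\xi)$.
\end{Theorem}

\begin{Remark}
Apart from basic differential topology, the only result we quote is Eliashberg's
theorem (Proposition~\ref{prop:eliashberg}), which is used in the same way in
\cite{BCS}. We need none of the theorems of Giroux--Mohsen, Bourgeois, Kreck, Wall
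or Borman--Eliashberg--Murphy.
\end{Remark}

We keep the plan of \cite{BCS}, which is to reach $M\times S^2$ by contact surgery on
the product of $M$ with another surface, and we make both of its ingredients
explicit. First, Bourgeois' contact form on $M\times T^2$ requires two functions on
$M$ whose Jacobi bracket is positive. Finding them amounts to finding a supporting
open book, as observed by Giroux and proved by Gironella \cite{Gironella}. On a
surface $\Sigma$ of genus $g$, however, we can use one pair of functions for each
handle. Then only the \emph{sum} of the $g$ brackets has to be positive, and this is
easy to arrange. Second, for suitable Morse functions $u$ on $M$ and $v$ on
$S^2\times\R$, the equation $v=t^2u$ defines a cobordism from $M\times\Sigma$ to
$M\times S^2$. The parameter $t$ is a Morse function on it, and its indices are
already small enough for contact surgery.

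\section{Preliminaries}\label{sec:prelim}

Until the proofs of the theorems, $M$ is a closed connected manifold of dimension
$2q+1\geq3$ with contact form $\alpha$, contact structure $\xi$ and Reeb field $R$.
Put $\mu=\alpha\wedge(d\alpha)^q$. Pull-backs to products are left out of the
notation.

The Jacobi bracket of $f,h\in C^\infty(M)$ is, up to a sign convention, the function
defined by
\begin{equation}\label{eq:bracket}
\{f,h\}\,\mu=(h\,df-f\,dh)\wedge(d\alpha)^q
 +q\,\alpha\wedge dh\wedge df\wedge(d\alpha)^{q-1}.
\end{equation}
We use nothing about it beyond this formula. For every sufficiently large $g$ there
are functions $f_i,h_i$ on $M$ with
\begin{equation}\label{eq:alpha}
\alpha=\sum_{i=1}^g(h_i\,df_i-f_i\,dh_i).
\end{equation}
Indeed, by embedding $M$ in $\R^{g-1}$ we can write $\alpha=2\sum_{i<g}h_i\,df_i$,
and then we take $h_g=1$ and $f_g=\sum_{i<g}f_ih_i$. Differentiating
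\eqref{eq:alpha} gives $d\alpha=2\sum dh_i\wedge df_i$. Summing \eqref{eq:bracket}
over $i$, we therefore find
\begin{equation}\label{eq:sum}
\sum_{i=1}^g\{f_i,h_i\}=1+\frac q2 .
\end{equation}
(This is an explicit instance of the classical fact that contact vector fields are
sums of brackets.) We fix such a $g$ and such functions.

Next we choose two Morse functions. By shifting and rescaling a self-indexing Morse
function, we obtain $u\colon M\to\R$ such that
\begin{itemize}
\item $u<-1$ at the critical points of index at most $q$;
\item $u>1$ at the critical points of index at least $q+1$.
\end{itemize}
Let $C=S^2\times\R$, with height function $s\colon C\to\R$. Near each of $g$ points
of $(S^2-\{p\})\times\{0\}$, modify $s$ by the standard birth of a cancelling pair of
critical points of indices $1$ and $2$ (see \cite[\S8]{Milnor}; the local model
replaces $w^3+w+y_1^2-y_2^2$ by $w^3-w+y_1^2-y_2^2$). This gives a proper Morse
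function $v\colon C\to\R$ such that
\begin{itemize}
\item $v=s$ on $\{|s|\geq1\}$ and near $\{p\}\times\R$;
\item $v$ has $g$ critical points of index $1$, at which $v<0$, and $g$ critical
points of index $2$, at which $v>0$, and no others.
\end{itemize}
As $v$ has no local extrema, $|v|\leq1$ on $\{|s|\leq1\}$. The regular level
$\Sigma=v^{-1}(0)$ arises from $S^2$ by adding $g$ tubes, so it is a closed connected
surface of genus $g$. We orient it as the boundary of $\{v\leq0\}$. The
\emph{product almost contact structure} on $M\times\Sigma$ is $\xi\oplus T\Sigma$,
cooriented by $R$.

Finally, we define $G(x,y,t)=v(y)-t^2u(x)$ on $M\times C\times[0,1]$ and set
\[
Y=G^{-1}(0),\qquad Y_0=Y\cap\{t=0\}=M\times\Sigma,\qquad Y_1=Y\cap\{t=1\}.
\]
The set $Y$ is compact because $v$ is proper.

\section{A contact structure on $M\times S^2$}\label{sec:proof}

Propositions \ref{prop:cobordism}, \ref{prop:complex} and \ref{prop:form} below
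verify the hypotheses of Eliashberg's theorem for $Y$.

\begin{Proposition}\label{prop:cobordism}
The set $Y$ is a smooth $(2q+4)$-dimensional cobordism from $Y_0$ to $Y_1$, on which
$t$ is a Morse function with all indices at most $q+2$. There is a diffeomorphism
$Y_1\to M\times S^2$ which sends $(x,(p,u(x)),1)$ to $(x,p)$ for all $x\in M$.
\end{Proposition}

\begin{proof}
We have
\[
dG=dv-t^2du-2tu\,dt.
\]
Consider a point of $Y$ at which $dv-t^2du=0$. There $dv=0$, so $t^2u=v\neq0$, and
hence $du=0$. Since $|v|\leq1<|u|$ at critical points, we get $0<t<1$. Also
$dG=-2tu\,dt\neq0$ at this point. Thus $Y$ is a smooth cobordism, and the critical
points of $t|_Y$ are interior points lying over pairs of critical points of $u$ and
$v$ at which these functions have the same sign.

Near such a point $(x,y)$ are coordinates on $Y$, and
\[
2\log t=\log|v(y)|-\log|u(x)|.
\]
The critical point is therefore nondegenerate, and its index is the sum of the
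indices of $|v|$ and $-|u|$. The index of $|v|$ is $2$ for either sign of $v$. If $u$
has index $k$, then $-|u|$ has index $k\leq q$ when $u<0$, and index
$2q+1-k\leq q$ when $u>0$. The sum is at most $q+2$.

To identify $Y_1$, consider the functions $H_r=(1-r)v+rs-u$ on $M\times C$, for
$r\in[0,1]$. Their zero sets lie in a fixed compact set. If $H_r=0$ and $du=0$ at
some point, then $|(1-r)v+rs|>1$. This forces $|s|>1$, and so $dH_r=ds\neq0$. Hence
all the zero sets are regular, and the flow of
$-(\partial_rH_r)\nabla H_r/|\nabla H_r|^2$ carries $Y_1=H_0^{-1}(0)$ to the graph
$\{s=u(x)\}\cong M\times S^2$. This flow fixes the points lying over
$\{p\}\times\R$, since $v=s$ there.
\end{proof}

An almost complex structure $J$ on a cobordism induces an almost contact structure
$TN\cap J(TN)$ on each regular level $N$ of a Morse function. It is cooriented by
$J$ applied to an upward normal vector.

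\begin{Proposition}\label{prop:complex}
There is an almost complex structure on $Y$ which induces the product almost contact
structure on $Y_0=M\times\Sigma$.
\end{Proposition}

\begin{proof}
Fix a product metric on $M\times C\times[0,1]$. Up to homotopy, $C$ is obtained from
$\Sigma$ by attaching $2$-cells, one for each critical point of $v$. Since
$\pi_1(S^2)=0$, the field $\nabla v|_\Sigma$ extends to a nowhere zero vector field
$\nu$ on $C$. Let $L=\nu^\perp\subset TC$. This is an oriented plane bundle, hence a
complex line bundle, and $L|_\Sigma=T\Sigma$.

Now $\nabla G$ and $\nu$ are nowhere zero sections of the bundle
$T(M\times C\times[0,1])|_Y$ of rank $2q+5$, and they agree along $Y_0$. By
Proposition~\ref{prop:cobordism}, $Y$ is obtained up to homotopy from $Y_0$ by
attaching cells of dimension at most $q+2$. As $\pi_i(S^{2q+4})=0$ for $i\leq q+2$,
the two sections are homotopic relative to $Y_0$ through nowhere zero sections.
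Passing to orthogonal complements gives an isomorphism
\[
TY\;\cong\;\xi\oplus L\oplus\langle\partial_t,R\rangle
\]
which is the identity along $Y_0$. We take the given complex structures on $\xi$ and
$L$, and put $J\partial_t=R$.
\end{proof}

The next construction is modelled on Bourgeois' formula \cite{Bourgeois}.
Equation~\eqref{eq:curvature} in its proof is the curvature formula for a contact
connection (compare \cite{Lerman,Gironella}), which we derive directly.

\begin{Proposition}\label{prop:form}
There is a contact form $\eta$ on $M\times\Sigma$ which restricts to $\alpha$ on
every fibre $M\times\{y\}$, and whose almost contact structure is homotopic to the
product one.
\end{Proposition}

\begin{proof}
For functions $F_j$ on $M$ and $1$-forms $\sigma_j$ on $\Sigma$, let
$\eta=\alpha+\sum F_j\sigma_j$. Then $d\eta=d\alpha+B+K$, where
$B=\sum dF_j\wedge\sigma_j$ and $K=\sum F_j\,d\sigma_j$. Only terms of degree two in
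the $\Sigma$-direction contribute to the top power, so
\[
\frac{\eta\wedge(d\eta)^{q+1}}{q+1}
=\mu\wedge K+\sum_jF_j\sigma_j\wedge B\wedge(d\alpha)^q
+\frac q2\,\alpha\wedge(d\alpha)^{q-1}\wedge B^2 .
\]
Expanding the last two terms and using \eqref{eq:bracket}, we get
\begin{equation}\label{eq:curvature}
\frac{\eta\wedge(d\eta)^{q+1}}{q+1}
=\mu\wedge\Big(\sum_jF_j\,d\sigma_j+\sum_{j<l}\{F_j,F_l\}\,\sigma_j\wedge\sigma_l\Big).
\end{equation}

Let $\omega$ be an area form on $\Sigma$ of total area $1$. Choose closed $1$-forms
$a_1,b_1,\dots,a_g,b_g$ dual to a standard system of curves on $\Sigma$, so that
$\int_\Sigma a_i\wedge b_i=1$ and forms with different indices have disjoint
supports. Since $\omega-a_i\wedge b_i$ has integral zero, it equals $dc_i$ for some
$1$-form $c_i$. Define
\[
\eta=\alpha+\varepsilon\sum_{i=1}^g(f_ia_i+h_ib_i)
 +\varepsilon^2\sum_{i=1}^g\{f_i,h_i\}\,c_i .
\]
By \eqref{eq:sum}, the expression in parentheses in \eqref{eq:curvature} is
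\[
\varepsilon^2\sum_{i=1}^g\{f_i,h_i\}\,(dc_i+a_i\wedge b_i)+O(\varepsilon^3)
=\varepsilon^2\Big(1+\frac q2\Big)\omega+O(\varepsilon^3).
\]
So for small $\varepsilon>0$ the form $\eta\wedge(d\eta)^{q+1}$ is a positive
multiple of $\mu\wedge\omega$. Clearly $\eta$ restricts to $\alpha$ on each fibre.

In particular $\xi$ is a symplectic subbundle of $\ker\eta$. Its symplectic
complement $E$ meets $TM$ trivially, so it is the graph of a bundle map
$T\Sigma\to TM$. The sign of $\eta\wedge(d\eta)^{q+1}$ shows that the projection
$E\to T\Sigma$ preserves orientation. Scaling the bundle map to zero deforms
$\ker\eta=\xi\oplus E$ to $\xi\oplus T\Sigma$ through almost contact structures
cooriented by $R$.
\end{proof}

It remains to recall Eliashberg's theorem, which we state for a single handle. See
also \cite{Weinstein}, \cite[Chapter~6]{Geiges} and \cite[Chapters 7 and 13]{CE}.

\begin{Proposition}[\cite{Eliashberg}]\label{prop:eliashberg}
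Let $(N,\zeta)$ be a closed contact manifold of dimension $2m-1\geq5$. Let $W$ be a
cobordism from $N$ to $N'$ given by one handle of index at most $m$, and let
$U\subset N$ be an open neighbourhood of the attaching region. Assume that an almost
complex structure $J$ on $W$ induces on $N$, up to homotopy, the almost contact
structure of $\zeta$. Then $N'$ has a contact structure which lies in the homotopy
class induced by $J$ and agrees with $\zeta$ on $N-U$. \qed
\end{Proposition}

The last assertion records that the attaching sphere is made isotropic by a
$C^0$-small isotopy, and that contact surgery takes place in a small neighbourhood of
the isotropic sphere. It is needed only for Theorem~\ref{thm:rel}, where we use it as
in \cite{BCS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M$ is connected. If $M=S^1$, the form $z\,d\theta+x\,dy-y\,dx$ is
contact on $S^1\times S^2\subset S^1\times\R^3$.

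Let $q\geq1$, and give $Y_0=M\times\Sigma$ the contact structure of
Proposition~\ref{prop:form}. By Proposition~\ref{prop:cobordism}, the
$(2q+4)$-manifold $Y$ is built on $Y_0$ from handles of index at most $q+2$. By
Proposition~\ref{prop:complex}, it has an almost complex structure inducing the
homotopy class of this contact structure. Applying
Proposition~\ref{prop:eliashberg} with $m=q+2$ to each handle in turn, we obtain a
contact structure on $Y_1\cong M\times S^2$. A reflection of $S^2$ fixing $p$ changes
its orientation, if this is required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
For $M=S^1$, rotate $p$ to the north pole and use the form above. For $q\geq1$,
consider the submanifold
\[
Z=\big\{\big(x,(p,t^2u(x)),t\big):x\in M,\ t\in[0,1]\big\}\subset Y,
\]
which is a copy of $M\times[0,1]$ with coordinates $(x,t)$. Choose a gradient-like
vector field for $t$ on $Y$ which equals the coordinate field $\partial_t$ of
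$M\times[0,1]$ along $Z$. Then $Z$ is a union of trajectories running from $Y_0$ to
$Y_1$, so the attaching spheres of all the handles miss $Z$. At each application of
Proposition~\ref{prop:eliashberg} we can therefore take $U$ disjoint from a
neighbourhood of $Z$.

By Proposition~\ref{prop:form}, $Z\cap Y_0$ is a contact submanifold which the
coordinate $x$ identifies with $(M,\xi)$. Hence the same holds for $Z\cap Y_1$. The
diffeomorphism of Proposition~\ref{prop:cobordism} takes $Z\cap Y_1$ to
$M\times\{p\}$ and preserves the coordinate $x$.
\end{proof}

\section{Final remarks}\label{sec:further}

For $q\geq1$ the sphere played no special role. We may replace it by any closed
connected oriented surface $S$ and take $C=S\times\R$. If we create $g$ cancelling
pairs, then $\Sigma$ has genus at least $g$, and we add zero terms to
\eqref{eq:alpha} for the extra handles. The rest of the argument is unchanged and
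proves the following.

\begin{Theorem}\label{thm:further}
Let $(M,\xi)$ be a closed contact manifold of dimension at least three, and let $p$
be a point of a closed connected oriented surface $S$. Then $M\times S$ has a contact
structure for which $x\mapsto(x,p)$ is a contact embedding of $(M,\xi)$. \qed
\end{Theorem}

Thus the existence statement of \cite{Bourgeois} can also be proved without open
books. Bourgeois' structures on $M\times T^2$ have the further properties that they
are $T^2$-invariant and that every fibre is contact. Our argument does not give
these.

\end{document}
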